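\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\textup{Lk}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{Morse shellings on products beyond tameness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.-Y. Welschinger proved that the product of two Morse tiled or shelled simplicial complexes has a Morse tileable or shellable triangulation without new vertices, provided both tilings are tame. We replace tameness by a necessary and sufficient local condition, which applies to arbitrary tilings and to every such triangulation. Under this condition the critical vectors multiply, the $h$-vector is given by a closed formula, and shellings give shellings when the triangulation is coherent on each cell. We also prove that a product of Morse shellable complexes may have no Morse shellable triangulation without new vertices. We determine the pairs of dimensions for which this happens, and show that it happens for triangulated spheres.
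\end{abstract}

\section{Introduction}

A shelling cuts a simplicial complex into basic tiles, that is, simplices from which some facets have been removed. N. Salepci and J.-Y. Welschinger called a partition into such pieces an $h$-tiling \cite{SW1}. By allowing the removal of one more face, of higher codimension, they obtained Morse tilings and Morse shellings \cite{SW2}, see \S\ref{subsectiles}. Some Morse tiles play the role of critical points. The critical vector $c(\tau)$ of a tiling $\tau$ counts them by index, while its $h$-vector $h(\tau)$ counts all tiles by their number of missing facets.

The main theorem of \cite{Wel1} concerns the product of two complexes $K_1,K_2$ with Morse tilings or shellings $\tau_1,\tau_2$. A triangulation of $K_1\times K_2$ is primitive if it has no new vertices. The theorem states that if both $\tau_1$ and $\tau_2$ are tame, then a suitable primitive triangulation, of staircase type, is Morse tileable or shellable with critical vector $c(\tau_1)c(\tau_2)$, and that palindromic $h$-vectors are preserved. Welschinger later showed that every complex becomes Morse shellable after barycentric or stellar subdivisions \cite{Wel2}, and that every discrete Morse function is realized by a Morse shelling of the second barycentric subdivision \cite{Wel3}. These constructions add vertices. They leave open which primitive triangulations of a product inherit a tiling, and whether tameness is needed. We answer both questions.

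Call a tiling of the product compatible if each of its tiles lies in the product of a tile of $\tau_1$ and a tile of $\tau_2$. Admissibility is a local condition on the triangulation, to be checked for each pair of non-basic tiles, see Definition \ref{defadm}. Our main result is the following, see Theorem \ref{theomain}.

\begin{theo}\label{intro1}
Let $\tau_1,\tau_2$ be any Morse tilings of $K_1,K_2$. A primitive triangulation $X$ of $K_1\times K_2$ carries a compatible Morse tiling if and only if it is admissible. It then carries one with critical vector $c(\tau_1)c(\tau_2)$ and with an explicit $h$-vector independent of $X$. This tiling is a Morse shelling if $\tau_1,\tau_2$ are and $X$ is coherent on each cell.
\end{theo}

This contains the theorem of \cite{Wel1}. For staircase triangulations, it shows that only one factor has to be tame, a condition on least vertices being enough for the other, see Corollary \ref{corstair}. When one factor is $h$-tiled no hypothesis remains, and this property characterizes $h$-tilings.

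\begin{theo}\label{intro2}
For a Morse tiling $\tau_2$ of $K_2$, the following are equivalent.
\begin{enumerate}
\item $\tau_2$ is an $h$-tiling.
\item For every Morse tiled complex $K_1$, every primitive triangulation of $K_1\times K_2$ carries a compatible Morse tiling.
\item For every Morse shelled complex $K_1$ of dimension three, some primitive triangulation of $K_1\times K_2$ carries a compatible Morse tiling.
\end{enumerate}
\end{theo}

One could still hope to drop tameness by giving up compatibility. This fails, except in the lowest dimensions.

\begin{theo}\label{intro3}
Let $n\geq m\geq 0$. If $m\leq 1$ or $n=m=2$, then every product of Morse shellable complexes of dimensions $n$ and $m$ has a Morse shellable primitive triangulation. In all other cases there are pure Morse shelled complexes of dimensions $n$ and $m$, the second one tame, whose product has no Morse tileable primitive triangulation.
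\end{theo}

Restricting to manifolds, or even to spheres, does not restore shellability.

\begin{theo}\label{intro4}
There is an integer $d_0$ such that any two closed piecewise linear manifolds of dimensions at least $d_0$ have Morse shellable triangulations whose product has no Morse shellable primitive triangulation.
\end{theo}

We make no attempt to optimize $d_0$, and we do not know whether coherence is needed in the last sentence of Theorem \ref{intro1}.

Our tilings are built by pushing points along a vector. For a generic vector this is a classical way to partition or shell a triangulation \cite{BM,KS,KV}. We use non-generic vectors and choose a new one in each link, which gives control of the critical tiles. The counterexamples rest on Ramsey's theorem and on a random construction in the manner of J. Ne\v{s}et\v{r}il and V. R\"odl \cite{NR}.

Section \ref{secprelim} contains the definitions and section \ref{secmain} the precise product theorem with its first consequences. We study convex fans in section \ref{secfans} and prove the product theorem in section \ref{sectiles}. Section \ref{secneg} completes the proofs of Theorems \ref{intro2}, \ref{intro3} and \ref{intro4}.

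\section{Preliminaries}\label{secprelim}

\subsection{Morse tilings and shellings}\label{subsectiles}

All complexes are finite. We identify a simplex with its set of vertices, and a union of open simplices with the corresponding set of non-empty faces. We write $[R,\sigma]=\{F : R\subset F\subset\sigma\}$. The definitions of \cite{SW2,Wel1} then read as follows.

\begin{defi}
A Morse tile $T$ with underlying simplex $\sigma$ is given by two disjoint subsets $R,L$ of $\sigma$ and is of one of two kinds.
\begin{enumerate}
\item Basic: $L=\emptyset$ and $T=[R,\sigma]\setminus\{\emptyset\}$.
\item Non-basic: $R\neq\emptyset$, $|L|\geq2$ and $T=\{F\in[R,\sigma] : F\cap L\neq\emptyset\}$.
\end{enumerate}
Its order is $|R|$. We set $\mu=\sigma\setminus L$, and call $\mu$ the Morse face when $T$ is non-basic.
\end{defi}

The tile is \emph{critical} if $R=\emptyset$ or $R=\mu$, and \emph{regular} otherwise. The critical tiles are thus the closed simplex, of index $0$, the open simplex, of index $\dim\sigma$, and the non-basic tiles with $R=\mu$, of index $|R|$. A point is regarded as a closed simplex. Note that a critical tile has an odd number of faces, and that every Morse tile satisfies
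\begin{equation}\label{equnion}
\text{if } F,F'\in[R,\sigma] \text{ are not in } T, \text{ then } F\cup F' \text{ is not in } T.
\end{equation}

Let $S$ be a union of open simplices of a complex $K$. A \emph{Morse tiling} of $S$ is a partition into Morse tiles such that, for every $d$, the tiles of dimension at least $d$ have a union which is closed in $S$. In particular, all tiles of a pure complex have maximal dimension. The tiling is an \emph{$h$-tiling} if its tiles are basic. It is a \emph{Morse shelling} if its tiles are listed so that each initial union is closed in $S$. We let $c_k(\tau)$ be the number of critical tiles of index $k$ and $h_k(\tau)$ the number of tiles of order $k$. Vectors are multiplied as polynomials, and in dimension $n$ the vector $h(\tau)$ is palindromic if $h_k(\tau)=h_{n+1-k}(\tau)$ for all $k$.

A complex is \emph{ordered} if its edges are oriented so that no triangle has a cyclic boundary. Each simplex is then totally ordered. For a non-basic tile, let $L^-$ (resp. $L^+$) be the set of elements of $L$ which are smaller (resp. greater) than all elements of $\mu$. A tiling is \emph{tame} \cite{Wel1} if the complex can be ordered so that $L^-=L$ for all non-basic tiles. We call it \emph{weakly tame} if it can be ordered so that $L^-\neq\emptyset$ for all of them.

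We use the following part of Theorem 1.3 of \cite{Wel2} in section \ref{secneg}.

\begin{theo}[Welschinger]\label{theostellar}
Every complex becomes Morse shellable after finitely many stellar subdivisions at maximal simplices.
\end{theo}

\subsection{Admissible triangulations}\label{subsecadm}

A \emph{primitive triangulation} $X$ of $K_1\times K_2$ is a simplicial complex which linearly subdivides each cell $\sigma_1\times\sigma_2$ without new vertices. It is \emph{coherent} (or regular) on a cell if its maximal simplices in that cell are the domains of linearity of a convex function. If $K_1,K_2$ are ordered, the chains of the product orders on the cells form the \emph{staircase triangulation}, which is primitive and coherent on each cell \cite[\S6.2]{DRS}.

We view a face $G$ of $X$ in $\sigma_1\times\sigma_2$ as a bipartite graph. Its \emph{nodes} are the elements of $\sigma_1\sqcup\sigma_2$ and its \emph{arcs} are the vertices $(i,j)$ of $G$. We say that $G$ \emph{touches} a set $L$ of nodes if one of its arcs has an end in $L$, and we denote by $G_L$ the set of these arcs. The open simplex $G$ lies in the open cell $F_1\times F_2$, where $F_1\sqcup F_2$ is the set of nodes touched by $G$.

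Let $E$ be the space of vectors $w\in\R^{\sigma_1\sqcup\sigma_2}$ with $\sum_{i\in\sigma_1}w_i=\sum_{j\in\sigma_2}w_j$. We identify the arc $(i,j)$ with the sum $e_i+e_j$ of two standard basis vectors. The cone over the cell is then the non-negative part of $E$. The maximal simplices of $X$ in the cell are spanning trees, and each is a basis of the lattice of integer points of $E$. Their number is $\binom{n+m}{n}$, where $n,m$ are the dimensions of $\sigma_1,\sigma_2$ \cite[\S6.2]{DRS}.

From now on, the data of a tile $T_a$ of $\tau_a$, $a\in\{1,2\}$, are denoted by $\sigma_a,R_a,L_a,\mu_a$.

\begin{defi}\label{defadm}
The triangulation $X$ is admissible if, for every pair of non-basic tiles $T_1,T_2$ and every maximal simplex $s$ of $X$ in $\mu_1\times\mu_2$, the set
$$D_s=\{(i,j)\in L_1\times L_2 : s\cup\{(i,j)\}\in X\}$$
projects onto $L_1$ or onto $L_2$.
\end{defi}

\section{Main results}\label{secmain}

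\subsection{Tilings of products}

\begin{theo}\label{theomain}
Let $\tau_1,\tau_2$ be Morse tilings of subsets $S_1,S_2$ of $K_1,K_2$, and let $X$ be a primitive triangulation of $K_1\times K_2$. Then $S_1\times S_2$, triangulated by $X$, carries a compatible Morse tiling if and only if $X$ is admissible. In this case it carries one, $\tau$, with the following properties.
\begin{enumerate}
\item $c(\tau)=c(\tau_1)c(\tau_2)$.
\item If $\tau_1,\tau_2$ are Morse shellings and $X$ is coherent on each cell, then $\tau$ is a Morse shelling.
\item Let $T_1,T_2$ have dimensions $n,m\geq1$ and orders $k,l$. The number of tiles of order $j$ in $T_1\times T_2$ is
\begin{equation}\label{eqh}
\binom{n+l-k}{j-k}\binom{m+k-l}{j-l},
\end{equation}
unless one of $T_1,T_2$ is an open simplex and the other a closed one. If $T_1$ is open and $T_2$ closed, there are $\binom{n+m-1}{n}$ tiles of order $n$, $\binom{n+m-1}{n-1}$ of order $n+1$ and no others. In particular, if $\tau_1,\tau_2$ are pure dimensional with palindromic $h$-vectors, then $h(\tau)$ is palindromic.
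\item If $\tau_1,\tau_2$ are $h$-tilings, then so is $\tau$, unless one of them contains an open simplex and the other a closed simplex, both of positive dimension. In that case no compatible $h$-tiling exists.
\end{enumerate}
\end{theo}

The proof is given in section \ref{sectiles}. Part 4 removes the condition on vertex orders, called Condition $h$, under which $h$-tilings of products are obtained in \cite{Wel1}.

\begin{cor}\label{corstair}
The staircase triangulation of a product of ordered complexes is admissible if and only if, for every pair of non-basic tiles, $(L_1^-\times L_2^-)\cup(L_1^+\times L_2^+)$ projects onto $L_1$ or onto $L_2$. An admissible staircase triangulation therefore exists if one tiling is an $h$-tiling, if one is tame and the other weakly tame, or if both are weakly tame of dimension two.
\end{cor}

\begin{proof}
Here $s$ is a maximal chain of $\mu_1\times\mu_2$. Two consecutive elements of $s$ share a coordinate, so no element of $L_1\times L_2$ lies between them. Such an element extends $s$ exactly when it is below its minimum or above its maximum. Hence $D_s=(L_1^-\times L_2^-)\cup(L_1^+\times L_2^+)$, which gives the criterion and the first two cases. In the third case, $(|L_a^-|,|L_a^+|)$ equals $(2,0)$ or $(1,1)$. Either $L_a^-=L_a$ for some $a$, or $D_s$ is a perfect matching.
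\end{proof}

\subsection{Complexes of dimension two}

\begin{prop}\label{proptwo}
Every Morse shellable complex $K$ of dimension two has a weakly tame Morse shelling.
\end{prop}

\begin{proof}
In a Morse shelling of $K$, the two-dimensional tiles cover the subcomplex $K'$ generated by the triangles, and may be listed first. The other tiles are basic. It is thus enough to treat $K'$.

Split each vertex of $K'$ into one copy for each component of its link. This gives a complex $N$ with the same edges and triangles, in which all vertex links are connected. In each component of $N$, the first triangle of the given shelling shares no edge with the earlier ones. Its tile has order zero, so it is closed. These triangles are therefore pairwise disjoint in $K'$, and we start a new shelling with them.

We number the vertices of $N$ as they appear, and treat them in this order. When the turn of $v$ comes, we add the missing triangles of $N$ containing $v$. Since its link is connected, this can be done so that each of them has an edge through $v$ which is already present. Each then gives a Morse tile of $K'$, whose Morse face, if any, is the vertex opposite to that edge. Moreover $v$ is its least vertex, because the stars of the earlier vertices are complete. Every triangle is eventually added. Orienting the edges by the numbering, we get a weakly tame Morse shelling.
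\end{proof}

Tiles of dimension at most one are basic. The first half of Theorem \ref{intro3} thus follows from Theorem \ref{theomain}, Corollary \ref{corstair} and Proposition \ref{proptwo}.

\section{Decompositions of convex fans}\label{secfans}

\subsection{Pushing along a vector}

By a \emph{convex fan} we mean a simplicial complex $\Sigma$, empty face included, whose vertices are vectors of a real vector space $E$ and whose faces span a simplicial fan with convex support $C$ of full dimension. It is \emph{coherent} if its maximal cones are the domains of linearity of a convex function $\varphi$ on $C$. The link of a face $P$ is a convex fan in $E/\mathrm{span}(P)$, supported by the image of $C$, and it is coherent if $\Sigma$ is.

A \emph{decomposition} of a set $Q$ of faces is a partition of $Q$ into intervals $[\rho(t),t]$, where $t$ runs over the maximal faces of $\Sigma$. It is \emph{shelled} if the intervals are listed so that each initial union is closed under taking subfaces in $Q$.

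Let $w\in E$. We denote by $Q(w)$ the set of faces $G$ such that $x+\varepsilon w\in C$ for $x$ in the open cone of $G$ and $\varepsilon>0$ small. A \emph{$w$-face} is a face $P$ such that $w=\sum_{e\in P}f_e\,e$ with all $f_e\neq0$. The signs of the $f_e$ split it as $P^+\sqcup P^-$. Every maximal face contains exactly one $w$-face.

\begin{lemma}\label{lemmapush}
Choose a decomposition $\rho_P$ of $\lk(P)$ for every $w$-face $P$. Then the formula
$$\rho(t)=P^-\cup\rho_P(t\setminus P),\qquad P\subset t,$$
defines a decomposition of $Q(w)$. It can be shelled if $\Sigma$ is coherent and the $\rho_P$ are shelled.
\end{lemma}

\begin{proof}
Set $B_P=\{G : P^-\subset G,\ G\cup P\in\Sigma\}$ and let $x$ be in the open cone of a face $G$. If $G\in B_P$, then $x+\varepsilon w$ lies in the open cone of $G\cup P$ for small $\varepsilon$. Conversely, if $G\in Q(w)$, then $x+\varepsilon w$ lies for small $\varepsilon$ in the open cone of a single face $G'\supset G$. So $w$ is a combination of $G'$ with positive coefficients on $G'\setminus G$, and its support $P$ is the unique $w$-face with $G\in B_P$. The sets $B_P$ thus partition $Q(w)$. As a poset, $B_P$ is the product $[P^-,P]\times\lk(P)$. Hence $\rho$ partitions it into intervals, in a shelled way if $\rho_P$ is shelled.

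Suppose that $\Sigma$ is coherent and set $\lambda(P)=\sum_{e\in P} f_e\varphi(e)$. Let $G\subset G'$ with $G\in B_P$ and $G'\in B_{P'}$. Choose a maximal face $t\supset G'\cup P'$ and let $\varphi_t$ be the linear form equal to $\varphi$ on its cone. Then
$$\varphi(x)+\varepsilon\lambda(P)=\varphi(x+\varepsilon w)\geq\varphi_t(x+\varepsilon w)=\varphi(x)+\varepsilon\lambda(P').$$
Equality forces $x+\varepsilon w$ to lie in the cone of $t$, so that $P\subset t$ and $P=P'$. It remains to list the $B_P$ by decreasing values of $\lambda$.
\end{proof}

For $w$ generic in $C$, all $w$-faces are maximal and $Q(w)=\Sigma$. So every convex fan has a decomposition, shelled in the coherent case. Whenever we apply Lemma \ref{lemmapush} without specifying some $\rho_P$, we use such a decomposition. All the decompositions constructed below are then shelled when the fan is coherent.

\subsection{Fans on an orthant}

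An \emph{orthant fan} on $I\sqcup J$ is a convex fan with support $\R_+^{I\sqcup J}$ whose vertices are the vectors $e_v$, $v\in I\sqcup J$, and some of the vectors $e_i+e_j$ with $(i,j)\in I\times J$. We call the latter its \emph{diagonals}. An orthant fan without diagonals is a single simplex.

\begin{lemma}\label{lemmalink}
Let $s$ be a maximal simplex of $X$ in a non-empty face $\nu_1\times\nu_2$ of $\sigma_1\times\sigma_2$. Its link in $\sigma_1\times\sigma_2$ is an orthant fan on $I\sqcup J$, where $I=\sigma_1\setminus\nu_1$ and $J=\sigma_2\setminus\nu_2$. The diagonals are the arcs $(i,j)\in I\times J$ with $s\cup\{(i,j)\}\in X$.
\end{lemma}

\begin{proof}
The span of $s$ is the kernel of the coordinate projection $E\to\R^{I\sqcup J}$. This projection maps the non-negative part of $E$ onto the orthant. It sends an arc with a single end $v$ in $I\sqcup J$ to $e_v$, and an arc $(i,j)\in I\times J$ to $e_i+e_j$.
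\end{proof}

The next lemma is what prevents superfluous critical tiles.

\begin{lemma}\label{lemmaorthant}
Let $\Lambda$ be an orthant fan on $I\sqcup J$ and $\Delta\subset\{e_j : j\in J\}$. Then $\Lambda$ has a decomposition, shelled if $\Lambda$ is coherent, such that:
\begin{enumerate}
\item the maximal face $t_0$ with $\rho(t_0)=\emptyset$ contains $e_i$ for every $i\in I$;
\item if $\rho(t)=t\cap\Delta$, then $|\rho(t)|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add a node $*$, and view $e_v$ as an arc between $v$ and $*$ and $e_i+e_j$ as an arc between $i$ and $j$. After changing the signs of the coordinates in $J$, these vectors are the incidence vectors of a directed graph with the coordinate $*$ omitted. The maximal faces of $\Lambda$ are therefore spanning trees. In such a tree, $e_v$ is the alternating sum of the arcs of the path from $v$ to $*$, starting with the sign $+$.

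We argue by induction on $|I|$. If $I=\emptyset$, then $\Lambda$ is a simplex. Otherwise, pick $i\in I$ and apply Lemma \ref{lemmapush} with $w=e_i$, for which $Q(w)=\Lambda$. The $w$-faces $P$ are paths from $i$ to $*$.

If $P=\{e_i\}$, its link is an orthant fan on $(I\setminus\{i\})\sqcup J$. We decompose it by the induction hypothesis, applied to the elements of $\Delta$ which are vertices of this link. Since $P^-=\emptyset$, this gives 1, and gives 2 for the faces $t\supset P$.

If $P=\{e_i+e_j,e_j\}$, its link is an orthant fan on $(I\setminus\{i\})\sqcup(J\setminus\{j\})$. If no vertex of this link is in $\Delta$, then $t\cap\Delta\subset\{e_j\}$ for all $t\supset P$ and any decomposition will do. Otherwise, let $e_{j'}\in\Delta$ be a vertex of the link, and decompose the link by Lemma \ref{lemmapush} with the vector $e_{j'}$. Consider the path from $j'$ to $*$ in a maximal face $t\setminus P$ of the link. If it has length one, then $e_{j'}$ is in $t\cap\Delta$ but not in $\rho(t)$. If it is longer, its second arc has the sign $-$ and touches $I\setminus\{i\}$, so it is in $\rho(t)$ but not in $\Delta$. In both cases $\rho(t)\neq t\cap\Delta$.

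If $P$ has length at least three, its second arc is a diagonal in $P^-$. So $\rho(t)\not\subset\Delta$ for all $t\supset P$, and any decomposition will do.
\end{proof}

\section{Shellings on products of two tiles}\label{sectiles}

We fix tiles $T_1,T_2$ of dimensions $n,m$ and work in the convex fan defined by $X$ on $\sigma_1\times\sigma_2$. A non-empty face belongs to $T_1\times T_2$ if and only if it touches every node of $R_1\sqcup R_2$ and touches each non-empty $L_a$. The product with a point being trivial, we assume $n,m\geq1$.

\subsection{Necessity of admissibility}\label{subsecnec}

Suppose that a compatible Morse tiling exists. Every face in $T_1\times T_2$ lies in a maximal simplex of the cell, which is itself in $T_1\times T_2$. By the closedness condition, the tiles contained in $T_1\times T_2$ thus have dimension $n+m$.

Let $T_1,T_2$ be non-basic and assume that, for some $s$, the set $D_s$ touches neither $i\in L_1$ nor $j\in L_2$. Let $\epsilon_i,\epsilon_j$ be the arcs which correspond to $e_i,e_j$ in Lemma \ref{lemmalink}. In every tree $t\supset s$ of $X$, the nodes $i,j$ are leaves, with arcs $\epsilon_i,\epsilon_j$. So $G=s\cup\{\epsilon_i,\epsilon_j\}$ is a face, and it lies in $T_1\times T_2$. Let $T$ be its tile, with underlying simplex $t$ and data $R,L$.

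The face $t\setminus\{\epsilon_i\}$ lies in $T_1\times T_2$ because $|L_1|\geq2$. It is on the boundary of the cell, so $t$ is the only maximal simplex containing it, and it belongs to $T$. Thus $\epsilon_i\notin R$, and likewise $\epsilon_j\notin R$, so that $R\subset s$. Neither $s\cup\{\epsilon_i\}$ nor $s\cup\{\epsilon_j\}$ lies in $T_1\times T_2$. By (\ref{equnion}) we get $G\notin T$, a contradiction.

\subsection{Construction of the tiling}

\begin{prop}\label{proptiles}
If $X$ is admissible, then $T_1\times T_2$ has a partition into Morse tiles of dimension $n+m$, which is a Morse shelling if $X$ is coherent on the cell. It has no critical tile if $T_1$ or $T_2$ is regular. Otherwise it has exactly one, whose index is the sum of the indices of $T_1$ and $T_2$.
\end{prop}

In both cases below we decompose a set $Q(w)$ containing $T_1\times T_2$, and the tiles are
$$\theta(t)=[\rho(t),t]\cap(T_1\times T_2).$$
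They partition $T_1\times T_2$, and their initial unions are closed in it if the decomposition is shelled. We have to show that they are Morse tiles and to find the critical ones.

\subsubsection{The general case}\label{subsecgeneral}

We first exclude the case where one tile is closed and the other is critical of positive index. In other words, we have neither $(R_1,R_2)=(\emptyset,\mu_2)$ nor $(R_1,R_2)=(\mu_1,\emptyset)$. There is then a vector $w\in E$ such that, for $a=1,2$,
$$w<0 \text{ on } R_a,\qquad w>0\text{ on }\mu_a\setminus R_a,\qquad w=0\text{ on }L_a.$$
We choose it generic among such vectors. The set $Q(w)$ consists of the faces touching every node of $R_1\sqcup R_2$. The coefficients of $w$ on the arcs at a node $v$ add up to $w_v$. Hence, for a $w$-face $P$,
\begin{equation}\label{eqtouch}
\text{if $P$ touches $L_a$, then so does $P^-$.}
\end{equation}
If $P$ does not touch $L_1\sqcup L_2$, then by genericity it is a maximal simplex $s$ of $\mu_1\times\mu_2$.

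We apply Lemma \ref{lemmapush}. When both tiles are non-basic, we decompose the link of each such $s$ by Lemma \ref{lemmaorthant}. We take $(I,J)=(L_1,L_2)$ or $(L_2,L_1)$, in such a way that $D_s$ projects onto $J$, and $\Delta=\{e_j : j\in J\}$. For each $j\in J$ some $e_i+e_j$ is a vertex of the link, so that $\{e_i,e_j\}$ is not a face. Since $t_0$ contains all the $e_i$, we get
\begin{equation}\label{eqfirst}
t_0\cap\Delta=\emptyset.
\end{equation}

\emph{The sets $\theta(t)$ are Morse tiles of order $|\rho(t)|$.} If $\rho(t)$ touches each non-empty $L_a$, then $\theta(t)$ is basic. Otherwise one of $T_1,T_2$ is non-basic, so $R_1\sqcup R_2$ and $\rho(t)$ are non-empty. If $\rho(t)$ misses exactly one non-empty $L_a$, then $\theta(t)$ is the non-basic tile with data $\rho(t)$ and $t_{L_a}$, where $|t_{L_a}|\geq|L_a|\geq2$. If it misses two, then by (\ref{eqtouch}) the $w$-face of $t$ is some $s$. All vertices of $\lk(s)$ touch $L_1\sqcup L_2$, so $t=s\cup t_0$. By (\ref{eqfirst}) we have $t_J\subset t_I$, and $\theta(t)$ is the non-basic tile with data $\rho(t)$ and $t_J$.

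\emph{One factor is regular.} Say it is $T_1$, and choose $r\in R_1$ and $z\in\mu_1\setminus R_1$. We may add to $w$ a large multiple of $e_z-e_r$. In any tree $t$, the vector $e_z-e_r$ is the alternating sum of the path from $z$ to $r$. The first arc $(z,j)$ of this path is thus in $P^+$ and the second is in $P^-$. So $(z,j)\notin\rho(t)$, while $\rho(t)$ touches $j$ and $z\notin L_1$. Adding or removing $(z,j)$ is then an involution of $\theta(t)$ without fixed point. This tile has an even number of faces and is regular.

\emph{Both factors are closed.} Then $Q(w)$ is the whole fan and all tiles are basic. Exactly one $\rho(t)$ is empty, and $\rho(t)\neq t$ for all $t$ because $w>0$. There is one critical tile, of index $0$.

\emph{Both factors are critical of positive index.} Then $R_a=\mu_a$ and no $\rho(t)$ is empty. If $\theta(t)$ is critical, then either $\rho(t)=t$, or $t\setminus\rho(t)=t_{L_a}$ for some $a$. As $P^+\subset t\setminus\rho(t)$, it follows from (\ref{eqtouch}) that $P^+=\emptyset$. So $P$ is the unique simplex $s$ whose open cone contains $-w$. It is maximal in $\mu_1\times\mu_2$ and $|s|=|R_1|+|R_2|-1$. We only have to examine the faces $t=s\cup t'$, for which $\rho(t)=s\cup\rho_s(t')$.

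If one factor is open, then $\lk(s)$ is a simplex, possibly empty. There is a single $t$, with $\rho(t)=s$, and $\theta(t)$ is critical. If both factors are open, it is an open simplex, of index $n+m$. If only $T_2$ is open, its index is $|s|=|R_1|+m$, and symmetrically for $T_1$.

Let both factors be non-basic. The link of $s$ triangulates a simplex, so the sum of $(-1)^{|G|}$ over its faces vanishes. An interval contributes zero to this sum unless it is a singleton, and all singletons $\{t'\}$ contribute the same sign. Hence $\rho_s(t')\neq t'$ for all $t'$, and no $\theta(t)$ is an open simplex. The tile $\theta(s\cup t_0)$ is regular, since its Morse face contains the $e_i$, which are not in $\rho(s\cup t_0)$. For $t'\neq t_0$, the face $\rho_s(t')$ is not contained in $t_0$, so it touches $J$. The tile $\theta(t)$ is then critical exactly when $t\setminus\rho(t)=t_I$, that is when $\rho_s(t')=t'\cap\Delta$. In this case $|\rho_s(t')|=1$ by Lemma \ref{lemmaorthant}, and the index is $|s|+1=|R_1|+|R_2|$.

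To count these tiles, note that $\Delta$ is a face of the link, as no other vertex lies in $\R_+^J$. Its subsets are partitioned by the non-empty intervals $[\rho_s(t'),t'\cap\Delta]$, and the sum of $(-1)^{|G|}$ over them vanishes. By (\ref{eqfirst}) the face $t_0$ contributes $1$. Each critical tile contributes $-1$ and the others contribute $0$. There is thus exactly one critical tile.

\subsubsection{A critical tile and a closed simplex}\label{subsecspecial}

Let $T_2$ be closed and $T_1$ critical of index $k>0$. Write $\sigma_1=R\sqcup L$ with $|R|=k$, so that $T_1$ consists of the faces which contain $R$ and meet $L$. If $T_1$ is open, $L$ is any single vertex. Let $w_0$ be a generic point of the cone over $L\times\sigma_2$. It lies in the open cone of a maximal simplex $s$ of $L\times\sigma_2$. Choose a generic $w\in E$, negative on $R$ and positive elsewhere, so close to $w_0$ that in every tree the non-zero coefficients of $w_0$ keep their signs.

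Now $\rho(t)$ is the set of arcs of $t$ with a negative coefficient in $w$. It is neither empty nor equal to $t$. If it touches $L$, then $\theta(t)$ is a regular basic tile. If not, $\theta(t)$ is non-basic with data $\rho(t),t_L$ when $|t_L|\geq2$, and is the basic tile $[\rho(t)\cup t_L,t]$ when $|t_L|=1$. In all cases $\theta(t)$ is critical if and only if $t\setminus\rho(t)=t_L$, and its index is then $|\rho(t)|$.

For such a $t$, the coefficients of $w_0$ are non-negative on $t_L$ and non-positive on $t_R$. The latter add up to zero, so they vanish. Hence $w_0$ is in the cone of $t$, and $t\supset s$. By Lemma \ref{lemmalink} there is a unique $t\supset s$, obtained by attaching the nodes of $R$ as leaves. For this tree $\rho(t)=t_R$, so $\theta(t)$ is critical of index $k$. This completes the proof of Proposition \ref{proptiles}. \hfill$\square$

\subsection{Proof of Theorem \ref{theomain}}

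Admissibility is necessary by \S\ref{subsecnec}. If $X$ is admissible, let $\tau$ be the union of the partitions given by Proposition \ref{proptiles}. Write $S_a^{\geq p}$ for the union of the tiles of $\tau_a$ of dimension at least $p$. The tiles of $\tau$ of dimension at least $d$ cover $\bigcup_{p+q=d}S_1^{\geq p}\times S_2^{\geq q}$, which is closed in $S_1\times S_2$. So $\tau$ is a Morse tiling, and it satisfies 1. If $\tau_1,\tau_2$ are shellings, the lexicographic order on the products $T_1\times T_2$ has closed initial unions. Refining it by the shellings of Proposition \ref{proptiles} gives 2.

We turn to 3. Consider a decomposition of the set of faces touching $k$ given nodes of $\sigma_1$ and $l$ given nodes of $\sigma_2$, with $\delta=k-l\geq0$ say. We count the integer points of their open cones according to the sum of their coordinates in $\sigma_1$. Since trees are lattice bases,
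\begin{align*}
\frac{\sum_t x^{|\rho(t)|}}{(1-x)^{n+m+1}}
&=\sum_{p\geq0}\binom{p+n}{n}\binom{p+\delta+m}{m}x^{p+k}\\
&=x^k\binom{\delta+m}{m}\,{}_2F_1(n+1,m+\delta+1;\delta+1;x).
\end{align*}
Euler's identity ${}_2F_1(a,b;c;x)=(1-x)^{c-a-b}{}_2F_1(c-a,c-b;c;x)$ turns this into
\begin{equation}\label{eqseries}
\sum_t x^{|\rho(t)|}=\sum_{p\geq0}\binom{n-\delta}{p}\binom{m+\delta}{p+\delta}x^{p+k}.
\end{equation}
Outside the exceptional case, $\theta(t)$ has order $|\rho(t)|$, which proves (\ref{eqh}).

If $T_1$ is open and $T_2$ closed, then (\ref{eqseries}) applies to the decomposition of \S\ref{subsecspecial} with $(k,l)=(n,0)$, and gives $|\rho(t)|=n$ for all $t$. The order of $\theta(t)$ is $n+1$ if the node of $L$ is a leaf of $t$, and $n$ otherwise. The trees in which it is a leaf correspond to the $\binom{n+m-1}{n-1}$ maximal simplices of the facet $R\times\sigma_2$. This gives the stated numbers. All these counts are invariant under $(k,l,j)\mapsto(n+1-k,m+1-l,n+m+1-j)$, whence the palindromic property.

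Finally, the tiles of \S\ref{subsecgeneral} are basic when $T_1,T_2$ are. A compatible $h$-tiling of the product of an open and a closed simplex would be a decomposition with $(k,l)=(n+1,0)$. The coefficient of $x^{n+2}$ in (\ref{eqseries}) would then be $-\binom{n+m+1}{n+2}<0$, which is absurd. This proves 4. \hfill$\square$

\begin{remark}
If $\tau_1,\tau_2$ are tame and $X$ is the associated staircase triangulation, then $\tau$ is tame, as in \cite{Wel1}, provided we take for $L$ the least vertex of an open simplex in \S\ref{subsecspecial}. Indeed, if $L$ is an initial segment of $\sigma_a$, then $t_L$ is an initial segment of the chain $t$.
\end{remark}

\section{Products without Morse shellings}\label{secneg}

\subsection{A Ramsey lemma}

\begin{lemma}\label{lemmaramsey}
Let $K_2$ be a complex and $\nu\geq3$. There is a finite family $\mathcal U$ of sets of size $\nu$, any two sharing at most two elements, and each with two marked elements, with the following property. For every complex $K_1$ whose vertex set contains these sets and every primitive triangulation $X$ of $K_1\times K_2$, some $U\in\mathcal U$, with marked elements $u,v$, satisfies
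\begin{equation}\label{eqramsey}
\{(u,r),(v,r),(x,b)\}\notin X\quad\text{for all } x\in U\setminus\{u,v\}\text{ and all vertices } r\neq b \text{ of } K_2.
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be the number of ordered pairs of adjacent vertices of $K_2$. Given $q$ tournaments on a set, call a marked subset $U$ good if each tournament has either $u\to x\to v$ for all $x\in U\setminus\{u,v\}$, or $v\to x\to u$ for all such $x$. There is an integer $N$ such that any $q$ tournaments on $N$ points admit a good subset of size $\nu$. Indeed, order the points and colour each pair by its $q$ orientations relative to this order. Ramsey's theorem gives a monochromatic subset, and we mark its extreme points.

Let $p\geq N$ be prime and $W=\{1,\dots,N\}\times\Z/p\Z$. The graphs of the polynomials of degree at most two are $p^3$ subsets of $W$ of size $N$, any two sharing at most two points. In each of them choose a marked subset of size $\nu$, uniformly and independently. For $q$ fixed tournaments on $W$, each choice is good with probability at least $N^{-\nu}$. The probability that some $q$ tournaments admit no good chosen subset is thus at most $2^{qN^2p^2}(1-N^{-\nu})^{p^3}$, which is less than one for large $p$. We let $\mathcal U$ be a choice which contains a good subset for all $q$-tuples of tournaments.

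Given $X$ and a pair $(r,b)$ of adjacent vertices, orient an edge $\{x,y\}$ of $K_1$ from $x$ to $y$ if the square $\{x,y\}\times\{r,b\}$ is cut along $\{(x,r),(y,b)\}$. Orient the remaining pairs of $W$ arbitrarily. A face as in (\ref{eqramsey}) would give $u\to x$ and $v\to x$ in the tournament of $(r,b)$. So any good $U$ satisfies (\ref{eqramsey}).
\end{proof}

\subsection{Proofs of Theorems \ref{intro2} and \ref{intro3}}

Given $K_2$ and $n\geq3$, we construct a pure Morse shelled complex $K_1$ of dimension $n$. Take $\mathcal U$ from Lemma \ref{lemmaramsey} with $\nu=3n-1$. Split each $U\setminus\{u,v\}$ into three sets $L^1,L^2,L^3$ of size $n-1$, and call the $n$-simplices $\sigma^p=\{u,v\}\cup L^p$ special. Consider the complex generated by all the simplices $\{u\}\cup L^p$ and $\{v\}\cup L^p$, for $U\in\mathcal U$, and take a cone over it with a new apex. Make this cone Morse shelled by Theorem \ref{theostellar}, and then attach the special simplices one at a time. The result is $K_1$.

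Since two members of $\mathcal U$ share at most two elements,
\begin{equation}\label{eqfree}
\text{for $x\in L^p$, the only maximal simplex of $K_1$ containing $\{u,v,x\}$ is $\sigma^p$.}
\end{equation}
When $\sigma^p$ is attached, its faces which miss $u$ or $v$ are already present. By (\ref{eqfree}), its new faces form a Morse tile with $R=\{u,v\}$. This tile is non-basic with Morse face $\{u,v\}$ if that edge is already present, which holds for the last of the three special simplices of each $U$.

\begin{proof}[Proof of Theorem \ref{intro2}]
If $\tau_2$ is an $h$-tiling, every primitive triangulation is admissible. So 1 implies 2, which implies 3. Suppose that $\tau_2$ has a non-basic tile $T_2$, and let $K_1$ be as above with $n=3$. Given $X$, choose $U$ satisfying (\ref{eqramsey}) and a non-basic tile $T_1$ on one of its special simplices. A spanning tree $s$ of $\{u,v\}\times\mu_2$ contains both $(u,r)$ and $(v,r)$ for some $r\in\mu_2$. So $D_s=\emptyset$ by (\ref{eqramsey}), and $X$ is not admissible. By Theorem \ref{theomain}, 3 fails.
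\end{proof}

\begin{proof}[Proof of Theorem \ref{intro3}]
It remains to treat $n\geq3$ and $m\geq2$. Let $K_2$ have vertex set $\Z/(2m+1)\Z$ and maximal simplices $\{i,\dots,i+m\}$, $0\leq i\leq m+1$. This list is a Morse shelling. Only its last tile is non-basic, with Morse face $\{0\}$, so it is tame for any total order with maximum $0$. The link of $0$ consists of the two disjoint simplices $M^1=\{1,\dots,m\}$ and $M^2=\{m+1,\dots,2m\}$.

Let $K_1$ be as above, and suppose that a primitive triangulation $X$ of $K_1\times K_2$ has a Morse tiling. As $X$ is pure, its tiles correspond to its maximal simplices. Choose $U$ satisfying (\ref{eqramsey}) and set $s=\{(u,0),(v,0)\}$. By Lemma \ref{lemmalink}, the link of $s$ in each of the six cells $\sigma^p\times(\{0\}\cup M^q)$ has no diagonal. So this cell has a unique maximal simplex containing $s$, namely
$$t_{pq}=s\cup\{\epsilon_x : x\in L^p\}\cup\{\epsilon_b : b\in M^q\}.$$
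Here $\epsilon_x=(x,0)$, and $\epsilon_b\in\{(u,b),(v,b)\}$ is determined by the square $\{u,v\}\times\{0,b\}$.

Let $T_{pq}$ be the tile of $t_{pq}$, and let $x\in L^p$ and $b\in M^q$. By (\ref{eqfree}) and the description of the link of $0$, the face $s\cup\{\epsilon_x,\epsilon_b\}$ lies in only one maximal cell, hence in no maximal simplex other than $t_{pq}$. So it belongs to $T_{pq}$. Since $|L^p|,|M^q|\geq2$, the set $R$ of this tile is contained in $s$. By (\ref{equnion}), $T_{pq}$ contains either all the faces $s\cup\{\epsilon_x\}$ with $x\in L^p$, or all the faces $s\cup\{\epsilon_b\}$ with $b\in M^q$. There are five such sets of faces and six disjoint tiles, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{intro4}}

We need a notion which passes to links. A \emph{wide shelling} of a pure complex is an ordering of its maximal simplices such that, for each of them $t$, the faces of $t$ lying in no earlier one form either an interval $[R,t]$, or a set $\{F\in[R,t] : F\cap L\neq\emptyset\}$ with $L\subset t\setminus R$ and $|L|\geq2$. The empty face is taken into account, and $R$ may be empty, as in \cite{Wel2}. In the second case we call $t$ \emph{exceptional}. Every Morse shelling of a pure complex of positive dimension is a wide shelling, and a wide shelling without exceptional simplex is a classical shelling.

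A wide shelling induces one on the link of any face $s$. Indeed, $F$ is new in $t\setminus s$ if and only if $F\cup s$ is new in $t$. Moreover $t\setminus s$ is exceptional if and only if $t$ is exceptional and $L\cap s=\emptyset$. A wide shelling also induces one on the suspension, by listing the two cones one after the other.

\begin{lemma}\label{lemmajoin}
There are piecewise linear spheres $A$ and $B$ with wide shellings, $\dim A=3$, such that the join $A*B$ has no wide shelling.
\end{lemma}

\begin{proof}
There are triangulated three-spheres containing a non-trivial knot made of three edges, and no such sphere is shellable \cite{Lick,HZ}. Stellar subdivisions at tetrahedra preserve the knot. By Theorem \ref{theostellar}, we get a three-sphere $A$ which is Morse shellable but not shellable. Let $N$ be its number of tetrahedra.

Suppose that the $k$-fold join $A^{*k}$ has a wide shelling. Choose one factor, and a tetrahedron in each of the others, in one of the $kN^{k-1}$ possible ways. The union $s$ of these tetrahedra has link $A$. So some exceptional $t\supset s$ has its set $L$ in the chosen factor. This simplex $t$ determines the factor and $s$. Hence $kN^{k-1}\leq N^k$, that is $k\leq N$. We set $B=A^{*k}$ for the largest $k$ such that this join has a wide shelling.
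\end{proof}

In particular $A^{*(N+1)}$ is a closed triangulated manifold which is not Morse shellable, a possibility left open in \cite{Wel1}.

We use two results of piecewise linear (PL) topology. First, a finite complex which PL embeds in a PL manifold is a subcomplex of some triangulation of it \cite[Theorem 2]{AP}. Second, two PL embeddings of a finite graph in a sphere of dimension at least four differ by a PL homeomorphism of the sphere \cite{Gug}.

\begin{lemma}\label{lemmaplant}
Let $Y$ be a complex which PL embeds in a closed PL manifold $M$ of dimension $n\geq3$. Suppose that $Y$ is a union of $n$-balls $Y_i=\mu_i*A_i$, where $\mu_i$ is a non-empty simplex lying in no other ball and $A_i$ is a PL sphere with a wide shelling. Suppose that any two balls meet in dimension at most one. Then $M$ has a Morse shellable triangulation containing $Y$ in which $\lk(\mu_i)=A_i$ for all $i$.
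\end{lemma}

\begin{proof}
Take a triangulation of $M$ containing $Y$. The interior of $Y_i$ is open in $M$, so $Y_i$ is the star of $\mu_i$. The faces containing no $\mu_i$ form a subcomplex $C$. It is pure of dimension $n$, because each $(n-1)$-simplex of $\partial Y_i$ lies in a second $n$-simplex, which belongs to none of the balls. We make $C$ Morse shelled by Theorem \ref{theostellar}, which does not affect $Y$. Then, for each $i$, we attach the simplices $\mu_i\cup t$ along a wide shelling of $A_i$. The new faces of $\mu_i\cup t$ are the unions of $\mu_i$ with the new faces of $t$. They form a Morse tile, since $\mu_i\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro4}]
Let $A,B$ be as in Lemma \ref{lemmajoin}, let $\nu-2$ be the number of vertices of $A$, and set $d_0=\max(2\nu,\dim B+1)$. Let $M_1,M_2$ have dimensions $n,m\geq d_0$. We replace $B$ by its iterated suspension of dimension $m-1$. The conclusion of Lemma \ref{lemmajoin} still holds, since the former join is a link in the new one. By Lemma \ref{lemmaplant}, $M_2$ has a Morse shellable triangulation $K_2$ with a vertex $r$ whose link is $B$.

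Take the family $\mathcal U$ given by Lemma \ref{lemmaramsey} for $K_2$ and $\nu$. For $U\in\mathcal U$, let $A_U$ be a copy of $A$ on the vertex set $U\setminus\{u,v\}$. Let $\mu_U$ consist of $u$, $v$ and $n-5$ new vertices used only for $U$. Let $Y$ be the union of the $n$-balls $Y_U=\mu_U*A_U$. The vertices and edges of $Y_U$ contained in $U$ form a graph $\Gamma_U\subset\partial Y_U$, and $Y_U\cap Y_{U'}=\Gamma_U\cap\Gamma_{U'}$ for $U\neq U'$.

We claim that $Y$ PL embeds in $\R^n$, hence in $M_1$. Place the elements of the sets $U$ in general position. Complete each $U$ to an $n$-simplex $\beta_U$ by adding points very close to its barycenter. Since $n\geq2\nu$, for $U\neq U'$ there is an affine function equal to $1$ on $U\setminus U'$, to $0$ on $U\cap U'$ and to $-1$ on $U'\setminus U$. It shows that $\beta_U$ and $\beta_{U'}$ meet only in their common face $U\cap U'$. By unknotting of graphs in $\partial\beta_U$ and coning, there is a PL homeomorphism $Y_U\to\beta_U$ which is the linear inclusion on $\Gamma_U$. In the barycentric subdivision of $\beta_U$, move every vertex outside $\Gamma_U$ halfway to the barycenter. This yields an embedding of $Y_U$ in $\beta_U$ which meets $\partial\beta_U$ only in $\Gamma_U$. These embeddings fit together and prove the claim.

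By Lemma \ref{lemmaplant}, $M_1$ has a Morse shellable triangulation $K_1$ in which $\lk(\mu_U)=A_U$ for all $U$. Let $X$ be a primitive triangulation of $K_1\times K_2$. Choose $U$ satisfying (\ref{eqramsey}) and set $s=\mu_U\times\{r\}$. In every cell containing $s$, its link has no diagonal, so it is a simplex by Lemma \ref{lemmalink}. Its vertex corresponding to $x\in A_U$ is $(x,r)$, and the one corresponding to $b\in B$ is determined by the triangulation of $\mu_U\times\{r,b\}$. Neither depends on the cell. The link of $s$ in $X$ is therefore isomorphic to $A*B$. It has no wide shelling, so $X$ is not Morse shellable.
\end{proof}

\end{document}
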